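\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathsf T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\nn}{\mathbf n}
\newcommand{\ttt}{\mathbf t}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oD}{\overline D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Motion Law for Vortices in a Stochastic Parabolic Ginzburg-Landau Equation}
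\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the vortex motion law conjectured by Chugreeva and Melcher for the parabolic Ginzburg-Landau equation with transport noise. The only asymptotic assumption on the data is a logarithmic energy bound. The result holds for all times, for all degrees, and for Dirichlet and Neumann conditions. Apart from finitely many random times, the vortices follow a stochastically forced gradient flow of the renormalized energy. For initial vortices of degree $\pm1$, the whole family of Jacobians converges in probability, through collisions, until a vortex of higher degree is formed.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $D\subset\R^2$ be smooth, bounded and simply connected, and put $L=\log(1/\eps)$ for $\eps\in(0,1/e)$. We consider complex-valued solutions of
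\begin{equation}\label{SGL}
du_\eps=Lf_\eps(u_\eps)\,dt+(F\cdot\nabla)u_\eps\circ dB_t,\qquad f_\eps(u)=\Delta u+\eps^{-2}(1-|u|^2)u.
\end{equation}
Here $B$ is a real Brownian motion and $F\in C_c^{3,\theta}(D;\R^2)$. We impose either $u_\eps=g$ on $\partial D$, with a smooth $g:\partial D\to\mathbb S^1$, or $\partial_\nn u_\eps=0$. The initial data are deterministic, smooth and compatible with the boundary condition. They satisfy $|u_\eps^0|\le1$ and
\begin{equation}\label{H0}
E_\eps(u_\eps^0)\le M_0L,\qquad E_\eps(u)=\int_De_\eps(u),\quad e_\eps(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}.
\end{equation}
Vortices are detected by the Jacobian $J(u)=\det\nabla u$ and by the rescaled energy density $\mu_\eps(u)=e_\eps(u)/L$.

This is the setting of Chugreeva and Melcher \cite{CM}. They proved that, at each fixed time, $J(u_\eps)$ and $\mu_\eps(u_\eps)$ are tight, and that the limits of the Jacobian are sums $\pi\sum d_k\delta_{a_k}$ with integer weights. They conjectured that the points $a_k$ follow the gradient flow of the renormalized energy $W$, forced by the field $F$. We prove this conjecture without any further assumption.

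Fix $\alpha_0\in(0,1]$. Let $\X$ be the closure of $L^1(D)$ in $(C^{0,\alpha_0}(\oD))^*$ in the Dirichlet case, and in $(C_0^{0,\alpha_0}(D))^*$ in the Neumann case. This is a separable Banach space. The function $W$ is recalled in \eqref{W}.

\begin{theorem}\label{thm:law}
Every sequence $\eps_n\to0$ has a subsequence with the following property. On some probability space there are Brownian motions $B_n$ and $B$ such that the solutions $u_n$ of \eqref{SGL} driven by $B_n$ satisfy, almost surely and for every $T$,
\[B_n\to B\ \text{ in }C([0,T]),\qquad J(u_n)\to J\ \text{ in }C([0,T];\X).\]
The limit $J$ is adapted to a filtration for which $B$ is a Brownian motion. There are stopping times $0=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=\infty$, with a random $K\le M_0/\pi$, such that on each interval $(\tau_i,\tau_{i+1})$
\[J_t=\pi\sum_kd_k\delta_{a_k(t)},\qquad \mu_{\eps_n}(u_n(t))\rightharpoonup\mu_t=\pi\sum_kd_k^2\delta_{a_k(t)}\quad\text{on }\oD.\]
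The number of vortices and the degrees $d_k\in\Z\setminus\{0\}$ are constant on the interval. The $a_k(t)$ are distinct points of $D$, and
\begin{equation}\label{SDE}
da_k=-\frac1{\pi d_k^2}\nabla_{a_k}W(a,d)\,dt-F(a_k)\circ dB_t .
\end{equation}
\end{theorem}

Equation \eqref{SDE} is understood as follows. For each deterministic $s$, on the event $\{\tau_i<s<\tau_{i+1}\}$, we label the vortices lexicographically at time $s$. They then solve the It\^o form of \eqref{SDE} on $[s,\tau_{i+1})$. The noise carries the opposite sign in \cite{CM}, which does not affect the law of the vortices.

The next theorem describes the exceptional times and the dissipation. We put
\[q=|S^0|^2,\qquad S^0=\tfrac12\bigl(\nabla F+\nabla F^\top-(\dv F)\Id\bigr).\]

\begin{theorem}\label{thm:branch}
In Theorem \ref{thm:law}, almost surely, the vortex paths have one-sided limits at every $\tau_i$, $i\le K$, and the following holds.
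\begin{enumerate}[(i)]
\item Let $x\in D$ and $\pi d=J_{\tau_i}(\{x\})$. The degrees of the vortices that leave $x$ at time $\tau_i$ add up to $d$, and so do those of the vortices that arrive there. Moreover,
\[\sum\nolimits_{\rm out}d_k^2\le d^2\le\sum\nolimits_{\rm in}d_k^2 .\]
Each inequality is strict if its sum has at least two terms. For $i=0$, only the statements on outgoing vortices apply.
\item No vortex leaves a point $x\in\partial D$, except in the Dirichlet case at time zero when $J_0(\{x\})\neq0$. In the Dirichlet case, $J_t$ has no atom on $\partial D$ for $t>0$.
\item As measures on $(0,\infty)\times\oD$,
\[|f_{\eps_n}(u_n)|^2\,dx\,dt\rightharpoonup q\,\mu_t\,dt+\sum_{i=1}^K\delta_{\tau_i}\otimes(\mu_{\tau_i-}-\mu_{\tau_i+}).\]
\end{enumerate}
\end{theorem}

For simple vortices no subsequence is needed. Given distinct points $a_k^0\in D$ and degrees $d_k=\pm1$, solve \eqref{SDE} until two vortices meet or one reaches $\partial D$. At that time, merge coinciding vortices by adding their degrees. Discard those of degree zero and those on $\partial D$. If all remaining degrees are $\pm1$, restart the equation. Otherwise stop, and call this time $\theta^*$. We set $\theta^*=\infty$ if the procedure never stops.

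\begin{theorem}\label{thm:conv}
Suppose that $J(u_\eps^0)\to\pi\sum d_k\delta_{a_k^0}$ in $\X$, with distinct $a_k^0\in D$ and $d_k=\pm1$. Then the process just described is well defined. On the original probability space, for every $T$,
\[\sup_{t\le\theta^*\wedge T}\Bigl\|J(u_\eps(t))-\pi\sum d_k\delta_{a_k(t)}\Bigr\|_\X\xrightarrow[\eps\to0]{}0\quad\text{in probability}.\]
Unless the initial configuration contains at least four vortices of one sign and at least two of the other, $\theta^*=\infty$ almost surely.
\end{theorem}

The data need not be well prepared: the constant $M_0$ is arbitrary. Once a vortex of degree two is present, the limiting Jacobian no longer determines its own future; see Remark \ref{rem:nonunique}.

For $F=0$ and degrees $\pm1$, the motion law up to the first collision is due to Lin \cite{Lin} and Jerrard and Soner \cite{JS1}; see also \cite{SS2,KS}. Serfaty \cite{Se} studied collisions in bounded domains under additional assumptions on the data. Bethuel, Orlandi and Smets \cite{BOS1,BOS2,BOS3} obtained the complete deterministic picture in the whole plane under \eqref{H0} alone. Theorem \ref{thm:law} is the stochastic counterpart of their result in a bounded domain. Smooth deterministic convection was treated by Chugreeva \cite{Ch}. For \eqref{SGL} we know of no result beyond \cite{CM}, which builds on the work of R\"oger and Weber \cite{RW} on the Allen-Cahn equation.

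The deterministic proofs use that, between collisions, the energy changes by $O(1)$, so that $\iint|f_\eps|^2=O(1/L)$. Theorem \ref{thm:branch}(iii) shows that this fails here. The noise shears the vortices and supplies energy at a rate of order $L$. We therefore do not estimate the energy excess. We show instead that the bound $\iint|f_\eps|^2=O(1)$ already forces $\mu_t$ to be quantized. Quantization then forces the dissipation to cancel the supplied energy exactly, at each vortex separately.

Several ingredients have deterministic ancestors. The local energy identity is used as in \cite{JS1}. Quantization through the Pohozaev identity goes back to \cite{BBH,BMR}, and to \cite{BOS2,Se} for approximate solutions. The separation of a caloric phase comes from \cite{BOS1}, and the bound on the stress tensor is akin to Delort's \cite{Del}. The moment of inertia of a cluster, and the way Lemma \ref{lem:balanced} excludes splitting without loss of energy, are adapted from \cite{BOS2,BOS3}.

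\section{Preliminaries}

\subsection{Notation}
Constants $C$ do not depend on $\eps$. We write $(u,v)$ for the real scalar product in $\mathbb C$, $v^\perp$ for the rotation of $v$ by $\pi/2$, and $\|\cdot\|_p$ for the norm of $L^p(D)$. The outer normal and the positive tangent of $\partial D$ are $\nn$ and $\ttt$. Balls are intersected with $D$ when we integrate over them. We often omit the index $\eps$, and we set
\[\varrho=1-|u|^2,\quad V=\frac{\varrho^2}{4\eps^2},\quad j=(iu,\nabla u),\quad \T=\nabla u\otimes\nabla u-e\,\Id .\]
Then $\dv\T=(f,\nabla u)$, $\operatorname{tr}\T=-2V$, $\dv j=(iu,f)$ and $\curl j=2J$. For a vector $v$ let $\T[v]=v\otimes v-\frac12|v|^2\Id$.

The energy flux against $\chi\in C^\infty(\oD)$ is
\begin{equation}\label{Q}
Q_\chi(u)=-\int_D\nabla\chi\cdot(f,\nabla u)=\int_D\nabla^2\chi:\T-\int_{\partial D}\T\nn\cdot\nabla\chi .
\end{equation}
Let $\cT=\{\chi\in C^\infty(\oD):\partial_\nn\chi=0\}$. For $\chi\in\cT$, the boundary integrand equals $\gamma\,\partial_\ttt\chi\;j\cdot\nn$. Here $\gamma=(ig,\partial_\ttt g)$ in the Dirichlet case and $\gamma=0$ in the Neumann case.

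\subsection{Solution and stochastic flow}
Let $\Xi_b$, $b\in\R$, be the flow of $-F$. It is the identity near $\partial D$. By \cite[Theorem 1.1 and Section 3]{CM}, equation \eqref{SGL} has a unique strong solution, and $|u_\eps|\le1$. The function $v_\eps(t)=u_\eps(t)\circ\Xi_{B_t}$ is, path by path, a classical solution of
\begin{equation}\label{v}
\partial_tv_\eps=Lf_\eps(u_\eps)\circ\Xi_{B_t}.
\end{equation}
In particular, $u_\eps$ is a measurable, non-anticipating function of $B$.

\subsection{Canonical current and renormalized energy}
Let $\Psi$ map $D$ conformally onto the unit disc. It extends to a diffeomorphism of the closures. In the Dirichlet case put $\sigma=1$, and let $h$ be harmonic with $g=e^{ih}\Psi^{\deg g}$ on $\partial D$. In the Neumann case put $\sigma=-1$ and $h=0$. For a measure $\omega$ on $\oD$ define
\[j_*[\omega]=\nabla h+\frac1\pi\int K(\cdot,y)\,\omega(dy),\quad K(x,y)=\nabla_x\arg\Bigl[(\Psi(x)-\Psi(y))\bigl(1-\overline{\Psi(y)}\Psi(x)\bigr)^\sigma\Bigr].\]
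With $p=\Psi(y)$ and $p^*=1/\bar p$, we have
\begin{equation}\label{K}
K_1-iK_2=-i\Psi'(x)\Bigl(\frac1{\Psi(x)-p}+\frac\sigma{\Psi(x)-p^*}\Bigr),\qquad |K(x,y)|\le\frac C{|x-y|}.
\end{equation}
In $D$, the field $j_*[\omega]$ is divergence free and has curl $2\omega$. In the Neumann case it is tangent to $\partial D$, and $K(\cdot,y)=0$ for $y\in\partial D$. In the Dirichlet case $j_*[\omega]\cdot\ttt=\gamma$, provided that $\omega(\oD)=\pi\deg g$.

Let $\Pi$ be the $L^2$-orthogonal projection onto $\nabla H_0^1$ in the Dirichlet case, and onto $\nabla H^1$ in the Neumann case. It is bounded on $L^p$ for $1<p<\infty$. The \emph{phase} $\phi=\phi(u)$ is defined by $\nabla\phi=\Pi j$, with zero trace or zero mean, respectively. It solves $\Delta\phi=(iu,f)$ with the corresponding homogeneous boundary condition. Hence $\|\phi\|_{H^2}\le C\|f\|_2$ when $|u|\le1$.

For distinct $a_k\in D$ and $p_k=\Psi(a_k)$, the renormalized energy \cite{BBH} is, up to a constant,
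\begin{multline}\label{W}
W=-\pi\sum_{k\ne l}d_kd_l\log|p_k-p_l|-\sigma\pi\sum_{k,l}d_kd_l\log|1-\bar p_kp_l|\\
-\pi\sum_kd_k^2\log|\Psi'(a_k)|+2\pi\sum_kd_kh^*(a_k),
\end{multline}
where $\nabla h^*=(\nabla h)^\perp$. Write $j_*[\pi\sum d_l\delta_{a_l}]=d_k(x-a_k)^\perp/|x-a_k|^2+H_k(x)$ near $a_k$. Differentiating \eqref{W} gives
\begin{equation}\label{gradW}
\nabla_{a_k}W=2\pi d_kH_k(a_k)^\perp .
\end{equation}

\subsection{Jacobian estimates}
We call $u\in C^2(\oD;\mathbb C)$ \emph{$M$-admissible} if it satisfies the boundary condition, $|u|\le1$, and $E_\eps(u)\le ML$. We use two known results.

\smallskip\noindent\textbf{(J)} \cite[Theorem 3.1]{JS2}. If $u_n$ is $M$-admissible and $\eps_n\to0$, then $J(u_n)$ is relatively compact in $\X$. If $J(u_n)\to J$ and $\mu_{\eps_n}(u_n)\rightharpoonup\mu$, then $J$ is a finite sum $\pi\sum d_k\delta_{a_k}$ with $d_k\in\Z$, and $|J|\le\mu$.

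In the Dirichlet case we apply the cited theorem after extending $u_n$ by a fixed $\mathbb S^1$-valued map to a larger domain. In the Neumann case, $J$ has by convention no mass on $\partial D$.

\smallskip\noindent\textbf{(P)} \cite{JS2}, \cite[Theorem 1]{SS1}. Let $v_n$ have Ginzburg-Landau energy $O(L_n)$ in a smooth bounded domain of $\R^3$. Then the forms $dv_n^1\wedge dv_n^2$ are relatively compact in $(C_c^{0,\alpha})^*$ for every $\alpha\in(0,1]$. If they converge to $\mathcal J$, then $\mathcal J$ is a measure, and for continuous compactly supported fields $X,Y$,
\[\Bigl|\int\mathcal J(X,Y)\Bigr|\le C\liminf L_n^{-1}\|X\cdot\nabla v_n\|_{L^2}\|Y\cdot\nabla v_n\|_{L^2}.\]

\begin{lemma}\label{lem:prod}
For every $M$ there are $C$ and a function $\kappa(\eps)\to0$ with the following property. Let $v\in H^1((-2,2)\times D)$ satisfy $\iint|\partial_sv|^2+e_\eps(v)\le ML$. Let $X(s,x)\in\R^2$ vanish for $|s|\ge1$. Assume that $v=g$ on $\partial D$ in the Dirichlet case, and that $X\cdot\nn=0$ in the Neumann case. Then
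\[\Bigl|\iint(i\partial_sv,\nabla v)\cdot X\Bigr|\le\bigl(CL^{-1/2}\|\partial_sv\|_{L^2}+\kappa(\eps)\bigr)\|X\|_{C^{0,1/4}}.\]
\end{lemma}

\begin{proof}
We first reduce to compactly supported $X$. In the Dirichlet case, extend $v$ by a time-independent map; the integrand then vanishes outside $D$. In the Neumann case, use a partition of unity and normal coordinates near $\partial D$, absorbing their Jacobian into $X$. Reflect $v$ and the tangential component of $X$ evenly, and the normal component oddly. This doubles the integral and preserves H\"older continuity, because $X\cdot\nn=0$.

If the lemma fails, there are $\eps_n\to0$, $v_n$ and normalized $X_n$ that violate it by a fixed amount. Along a subsequence, $X_n$ converges in $C^{0,1/5}$ and the Jacobians converge in the dual space. Since $(i\partial_sv,\partial_kv)=dv^1\wedge dv^2(\partial_s,\partial_k)$, this contradicts (P).
\end{proof}

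\section{The local energy in the stochastic case}

We write $\mu_\eps(t)$ for $\mu_\eps(u_\eps(t))$. The following is a localized form of \cite[Proposition 4.1]{CM}, arranged so that all remainders are linear in $\T$.

\begin{proposition}\label{prop:ito}
For $\chi\in C^\infty(\oD)$ there is a $C^1$ matrix field $Z_\chi$, supported in $\supp F\cap\supp\chi$, such that
\begin{align}
d\la\mu_\eps,\chi\ra={}&\Bigl[-\int_D\chi|f|^2+Q_\chi(u_\eps)+\bigl\la\mu_\eps,\tfrac12(F\cdot\nabla)^2\chi+q\chi\bigr\ra+\frac1L\int_DZ_\chi:\T\Bigr]dt+dM_\eps^\chi,\label{ito}\\
dM_\eps^\chi={}&\Bigl[-\la\mu_\eps,F\cdot\nabla\chi\ra+\frac1L\int_D\chi\nabla F:\T\Bigr]dB_t.\nonumber
\end{align}
Moreover, the random variables
\[\Lambda_\eps^T=\sup_{t\le T}\mu_\eps(t)(D)+\int_0^T\|f\|_2^2\,dt\]
satisfy $\mathbb P(\Lambda_\eps^T\ge M)\le C_T/M$.
\end{proposition}

\begin{proof}
Apply It\^o's formula at $b=B_t$ to $G(t,b)=\int\chi\,e(v_\eps(t)\circ\Xi_{-b})$. This function is adapted, $C^1$ in $t$ and $C^2$ in $b$. By \eqref{v}, $\partial_tG=L(-\int\chi|f|^2+Q_\chi)$.

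The derivative in $b$ acts on $u$ as $F\cdot\nabla$. With $A_{kl}=\partial_lF^k$, we find
\[\partial_be=\dv(Fe)+A:\T,\qquad \partial_b\T=F\cdot\nabla\T+A^\top\T+\T A-(A:\T)\Id+2eS^0.\]
Integration by parts gives $\partial_bG=\int-e\,F\cdot\nabla\chi+\chi A:\T$. Since $A:S^0=q$, a second differentiation gives $\partial_b^2G=\int e\,((F\cdot\nabla)^2\chi+2q\chi)+2Z_\chi:\T$. This proves \eqref{ito}.

For $\chi=1$ we have $Q_1=0$, and $|\T|\le Ce$. Hence $e^{-Ct}(\mu_\eps(t)(D)+\int_0^t\|f\|_2^2)$ is a nonnegative local supermartingale. The maximal inequality and \eqref{H0} give the last claim.
\end{proof}

\section{Almost critical maps}

This section is deterministic, and constants may depend on $M$. We measure the distance of $u$ from a critical point by
\[\cN(u)=\|\phi(u)\|_{H^{7/4}}+L\,\mathbf 1_{\{\|f\|_2>L\}}\le C\|f\|_2 .\]
It controls $\nabla\phi$ in $L^3(D)$ and in $L^2(\partial D)$.

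\begin{proposition}\label{prop:bounds}
Let $u$ be $M$-admissible and $\eps$ small. For matrix fields $Z$ and for $\xi\in C^\infty(\oD)$,
\begin{gather}
\Bigl|\int_DZ:(\T-\T[\nabla\phi])\Bigr|\le C(1+\cN)\|Z\|_{C^{0,1/2}},\label{b1}\\
\|j\|_1\le C(1+\cN),\qquad\Bigl|\int_{\partial D}\xi\,j\cdot\nn\Bigr|\le C_\xi(1+\cN).\label{b2}
\end{gather}
If $u_n$ is $M$-admissible, $\eps_n\to0$ and $\cN(u_n)=o(L_n)$, there are a subsequence and a finite set $A$ such that
\begin{equation}\label{b3}
L_n^{-1}\bigl(e(u_n)-\tfrac12|\nabla\phi(u_n)|^2\bigr)\to0\quad\text{in }L^1_{\rm loc}(\oD\setminus A).
\end{equation}
\end{proposition}

\begin{proof}
Since $j-\nabla\phi$ is divergence free,
\begin{equation}\label{trace}
\int_{\partial D}\xi\,j\cdot\nn=\int_D\nabla\xi\cdot(j-\nabla\phi)+\int_{\partial D}\xi\,\partial_\nn\phi .
\end{equation}
So the second bound in \eqref{b2} follows from the first. If $\|f\|_2>L$, then \eqref{b1} and \eqref{b2} follow from the energy bound. We assume from now on that $\|f\|_2\le L$.

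\emph{Step 1: the Pohozaev identity.} We have $\|\dv\T\|_1\le CL^2$. On $\partial D$, the quantity $\T\nn\cdot\nn$ equals $e-\gamma^2$ in the Dirichlet case and $-e$ in the Neumann case. Testing $\dv\T$ with a smooth extension of $\nn$ therefore gives $\int_{\partial D}e\le CL^2$. Consequently $|\int_D\T:\nabla X|\le CL^2\|X\|_\infty$ for every Lipschitz field $X$.

Let $y\in\oD$, $r=|x-y|$ and $0<\alpha<\beta<1$. Let $\zeta$ equal $1$ for $r\le\eps^\beta$, equal $0$ for $r\ge\eps^\alpha$, and be affine in $\log r$ in between. The choice $X=\zeta\,(x-y)$ gives
\begin{equation}\label{poh}
2\int_D\zeta V=-\frac1{(\beta-\alpha)L}\int_{\eps^\beta<r<\eps^\alpha}\T_{rr}+O(\eps^\alpha L^2),\qquad -\T_{rr}\le e .
\end{equation}

\emph{Step 2: the cores.} The map $u(y+\eps\,\cdot)$ is bounded, and its Laplacian is bounded in $L^2$ on the ball of radius $4$. Interior and boundary $H^2$ estimates yield
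\begin{equation}\label{local}
\|\nabla u\|_{L^p(B(y,2\eps))}\le C_p\,\eps^{2/p-1}\qquad(p<\infty).
\end{equation}
Fix $\delta>0$. By the resulting H\"older bound, $\varrho(y)\ge\delta$ implies $\int_{B(y,\eps)}V\ge c_\delta$. Then \eqref{poh} with $(\alpha,\beta)=(\frac12,\frac34)$ gives $\int_{B(y,\sqrt\eps)}e\ge c'_\delta L$ for small $\eps$. Thus $\{\varrho\ge\delta\}$ is covered by $C_\delta$ balls of radius $2\sqrt\eps$. By \eqref{poh} with $(\alpha,\beta)=(\frac18,\frac14)$, each of the doubled balls has $\int V\le C$.

It follows that a maximal $2\eps$-separated subset $\{x_i\}$ of $\{\varrho\ge\delta\}$ has at most $C_\delta$ points. We call them the \emph{$\delta$-cores}. The balls $B(x_i,2\eps)$ cover $\{\varrho\ge\delta\}$.

\emph{Step 3: the current.} Let $\eta\le\frac12$ be a small constant depending only on $D$. Put
\[\Sigma=\{\varrho\ge\eta\},\qquad \tilde j=\frac j{\max(|u|^2,1-\eta)},\qquad \omega=\tfrac12\curl\tilde j.\]
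Outside $\Sigma$, $\tilde j$ is the current of $u/|u|$. So $\omega$ is supported in $\Sigma$, and $|\omega|\le C|\nabla u|^2$. By \eqref{local}, $\|\omega\|_1\le C$ and $\|\omega\|_{6/5}\le C\eps^{-1/3}$. The bound in \eqref{K} and the Hardy-Littlewood-Sobolev inequality give, for $j_*=j_*[\omega]$,
\begin{equation}\label{jstar}
\|j_*\|_{3/2}\le C,\qquad\|j_*\|_3\le C\eps^{-1/3},\qquad |j_*(x)|\le C/\dist(x,\Sigma).
\end{equation}
The field $\tilde j-j_*$ is curl free, and in the Dirichlet case it has no tangential trace. Hence $(\Id-\Pi)\tilde j=j_*$, and
\begin{equation}\label{hodge}
j=\nabla\phi+j_*+\ell,\qquad \ell=(\Id-\Pi)(j-\tilde j),\qquad|j-\tilde j|\le2\min(\varrho,\eta)|j| .
\end{equation}
For small $\eta$ we can absorb $\|\ell\|_3$. Since $\|\nabla\phi\|_3\le CL$, we obtain $\|j\|_3\le C\eps^{-1/3}$.

\emph{Step 4: the modulus.} We have
\begin{gather}
|u|^2\,\nabla u\otimes\nabla u=j\otimes j+\tfrac14\nabla\varrho\otimes\nabla\varrho,\label{polar}\\
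-\tfrac12\Delta\varrho+\eps^{-2}\varrho=|\nabla u|^2+(u,f)+\eps^{-2}\varrho^2,\label{mod}
\end{gather}
and $\varrho$ satisfies the homogeneous boundary condition. Let $\mathcal A=\|\varrho\|_{W^{2,3/2}}+\eps^{-2}\|\varrho\|_{3/2}$. Test \eqref{mod} with $\varrho^{1/2}$ and then use elliptic regularity. This bounds $\mathcal A$ by $C_D$ times the $L^{3/2}$-norm of the right-hand side of \eqref{mod}.

For $p=2,3$ and $\delta>0$, integration by parts gives
\begin{equation}\label{GN}
\int_{\{\varrho<\delta\}}|\nabla\varrho|^p\le C\int_D\min(\varrho,\delta)\,|\nabla\varrho|^{p-2}|\nabla^2\varrho| .
\end{equation}
Taking $p=3$, first with $\delta=2$ and then with $\delta=\eta$, we get $\|\nabla\varrho\|_3^2\le C\mathcal A$ and $\|\nabla\varrho\|^2_{L^3(D\setminus\Sigma)}\le C_D\eta^{2/3}\mathcal A$. Now estimate the right-hand side of \eqref{mod} by \eqref{local} on $\Sigma$, and by \eqref{polar} outside $\Sigma$. The result is
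\[\mathcal A\le C\eps^{-2/3}+C_D(\eta^{2/3}+\eta)\mathcal A.\]
We fix $\eta$ so small that $\mathcal A\le C\eps^{-2/3}$. Then
\[\|\nabla u\|_3\le C\eps^{-1/3},\qquad\|\min(\varrho,\delta)\|_3\le\delta^{1/2}\|\varrho\|_{3/2}^{1/2}\le C\delta^{1/2}\eps^{2/3}.\]
Put $R=V+|\nabla\varrho|^2+\varrho|\nabla u|^2$. H\"older's inequality and \eqref{GN} with $p=2$ give
\begin{equation}\label{R}
\int_{\{\varrho<\delta\}}R\le C\delta^{1/2}\qquad(0<\delta\le2).
\end{equation}
By \eqref{polar} and \eqref{hodge},
\begin{equation}\label{ell}
|\T-\T[j]|+\bigl|e-\tfrac12|j|^2\bigr|+|j-\tilde j|^2\le CR,\qquad\|\ell\|_2\le C,\qquad\|j-\tilde j\|_{3/2}+\|\ell\|_{3/2}\le C\eps^{1/3}.
\end{equation}
We insert \eqref{hodge} and estimate the cross terms by the duality of $L^3$ and $L^{3/2}$. This gives
\begin{equation}\label{split}
\|\T-\T[\nabla\phi]-\T[j_*]\|_1+\bigl\|e-\tfrac12|\nabla\phi|^2-\tfrac12|j_*|^2\bigr\|_1\le C(1+\|\nabla\phi\|_3).
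\end{equation}
Now \eqref{b2} follows from \eqref{hodge}. The claim \eqref{b3} follows from \eqref{split} and \eqref{jstar}, with $A$ the set of limits of the $\eta$-cores.

\emph{Step 5: the tensor $\T[j_*]$.} For a vector $v$, the traceless matrix $\T[v]$ is determined by $\T_{11}-i\T_{12}=\frac12(v_1-iv_2)^2$. We use \eqref{K}, the bound $\|\omega\|_1\le C$, and the variable $z=\Psi(x)$. For \eqref{b1} it then suffices to bound, uniformly in $p\ne p'\in\mathbb C$,
\[\int_{|z|<1}\frac{\xi(z)\,d^2z}{(z-p)(z-p')}=\frac{\mathcal C(p)-\mathcal C(p')}{p-p'},\qquad\mathcal C(p)=\int_{|z|<1}\frac{\xi(z)\,d^2z}{z-p}.\]
The Cauchy transform $\mathcal C$ is continuous on $\mathbb C$. It is $C^{1,1/2}$ up to the unit circle from both sides, with norm at most $C\|\xi\|_{C^{0,1/2}}$ \cite[Chapter I, \S8]{Ve}. So it is Lipschitz on $\mathbb C$, and \eqref{b1} follows.
\end{proof}

\begin{proposition}\label{prop:quant}
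Let $u_n$ be $M$-admissible, with $\eps_n\to0$, $\cN(u_n)\to0$, $\mu_{\eps_n}(u_n)\rightharpoonup\mu$ and $J(u_n)\to J$. Then
\[\mu=\pi\sum m_k\delta_{a_k},\qquad J=\pi\sum d_k\delta_{a_k},\]
with distinct $a_k\in\oD$, integers $m_k\ge1$, and $|d_k|\le m_k$. If $\xi$ vanishes near the atoms of $J$ on $\partial D$, then
\begin{equation}\label{bdconv}
\int_{\partial D}\xi\,j(u_n)\cdot\nn\to\int_{\partial D}\xi\,j_*[J]\cdot\nn .
\end{equation}
If $\chi\in\cT$ vanishes near these atoms, and every $\nabla^2\chi(a_k)$ is a multiple of $\Id$, then
\begin{equation}\label{flux}
Q_\chi(u_n)\to\sum_k\Bigl[\frac\pi2(d_k^2-m_k)\Delta\chi(a_k)-2\pi d_kH_k(a_k)^\perp\cdot\nabla\chi(a_k)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
We keep the notation of the previous proof and pass to subsequences freely. By \eqref{R} we may assume that $V(u_n)\rightharpoonup V_*$ on $\oD$.

\emph{Step 1: quantization.} Fix $\delta\le\eta$ and take the $\delta$-cores. We may assume that their number is constant and that they converge. We may also assume that the ratios
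\[\log|x_i-x_l|/\log\eps,\qquad\log\dist(x_i,\partial D)/\log\eps\]
converge in $[0,\infty]$. Call these limits, together with $0$ and $1$, the exceptional exponents.

Let $[\alpha,\beta]\subset(0,1)$ contain no exceptional exponent. The cores then form clusters of diameter $\ll\eps^\beta$, at mutual distances $\gg\eps^\alpha$. The distance of a cluster from $\partial D$ is either $\gg\eps^\alpha$ (an interior cluster) or $\ll\eps^\beta$ (a boundary cluster). Let $y$ be a core of a cluster, and let $\pi d=\int_{B(y,\eps^\beta)}\omega$. The number $d$ is a winding number of $u$, except for boundary clusters in the Neumann case. By \eqref{K}, uniformly for $\eps^\beta<r=|x-y|<\eps^\alpha$,
\[j_*=c\,(x-y)^\perp/r^2+o(1/r),\]
where $c=d$ for an interior cluster and $c=(1+\sigma)d$ for a boundary cluster. The circles about $y$ meet $D$ in an angle $2\pi$ or $\pi+o(1)$, respectively.

Put $\kappa=c^2$ in the first case and $\kappa=c^2/2$ in the second. This is always an integer, and we may assume that it does not depend on $n$. By \eqref{split} and \eqref{poh},
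\begin{equation}\label{cluster}
\frac1L\int_{\eps^\beta<r<\eps^\alpha}e\to\pi\kappa(\beta-\alpha),\qquad2\int_D\zeta V\to\pi\kappa .
\end{equation}
Since $\int_{B(y,\eps)}V\ge c_\delta$, we have $\kappa\ge1$.

Let $a$ be a limit of cores. Let $m(\alpha)$ be the sum of $\kappa$ over the clusters at exponent $\alpha$ that tend to $a$. By \eqref{R} and \eqref{cluster},
\[|\pi m(\alpha)-2V_*(\{a\})|\le C\delta^{1/2}.\]
For small $\delta$, the integer $m(\alpha)=m$ is therefore the same for all non-exceptional $\alpha$.

Consider the points whose distance from the cores is $\eps^s$, with $s$ within $\lambda$ of an exceptional exponent or outside $[0,1]$. By \eqref{jstar} and \eqref{split}, they carry energy at most $C_\delta(\lambda L+1)$. We sum \eqref{cluster} over the remaining exponents and let $\lambda\to0$. This gives $\mu(\{a\})=\pi m$, and shows that $\mu$ has no mass away from the limits of cores.

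Thus $\mu$ has the asserted form, and the set of these limits is $\supp\mu$ for every small $\delta$. Letting $\delta\to0$, we obtain from \eqref{R}
\[V_*=\mu/2,\qquad R(u_n)\to0\quad\text{in }L^1_{\rm loc}(\oD\setminus\supp\mu).\]
The form of $J$ follows from (J).

\emph{Step 2: convergence away from the atoms.} We have $2(\omega_n-J(u_n))=\curl(\tilde j-j)$. Here $\tilde j-j\to0$ in $L^{3/2}$, and $\tilde j=j$ on $\partial D$ in the Dirichlet case. So $\omega_n\rightharpoonup J$ as measures, on $\oD$ in the Dirichlet case and on $D$ in the Neumann case. Hence $j_*[\omega_n]\to j_*[J]$ in $L^1(D)$, and locally uniformly on $\oD\setminus\supp\mu$. With \eqref{hodge} and \eqref{trace}, this proves \eqref{bdconv}.

Write $\Pi(j-\tilde j)=\nabla\psi$, with $\psi$ normalized like $\phi$. Then $\|\psi\|_2\le C\|\nabla\psi\|_{3/2}\to0$. Testing the equation for $\psi$ with $\xi^2\psi$ gives
\[\|\xi\nabla\psi\|_2\le C\|\xi(j-\tilde j)\|_2+C_\xi\|\psi\|_2.\]
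So $\ell\to0$ in $L^2_{\rm loc}(\oD\setminus\supp\mu)$. By \eqref{ell}, $\T(u_n)\to\T[j_*[J]]$ in $L^1_{\rm loc}$ of the same set.

\emph{Step 3: the flux.} Let $Z$ be the traceless part of $\nabla^2\chi$, so that $\nabla^2\chi:\T=Z:\T-V\Delta\chi$. Since $Z(a_k)=0$, cutting $Z$ off to the balls $B(a_k,r)$ gives a field of $C^{0,1/2}$-norm $O(\sqrt r)$. By \eqref{b1} and Step 2,
\[\int_D\nabla^2\chi:\T(u_n)\to\lim_{r\to0}\int_{D\setminus\bigcup B(a_k,r)}\nabla^2\chi:\T[j_*[J]]-\frac12\la\mu,\Delta\chi\ra .\]
The tensor $\T[j_*[J]]$ is divergence free away from the atoms of $J$, so we can integrate by parts. By \eqref{bdconv}, the term on $\partial D$ cancels the limit of the boundary term in \eqref{Q}. On $\partial B(a_k,r)$, with outer normal $e_r$,
\[\T[j_*[J]]e_r=-\frac{d_k^2}{2r^2}e_r+\frac{d_k}rH_k^\perp+O(1).\]
This circle contributes $\frac\pi2d_k^2\Delta\chi(a_k)-2\pi d_kH_k(a_k)^\perp\cdot\nabla\chi(a_k)+o(1)$, and \eqref{flux} follows.
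\end{proof}

\section{Tightness for the Jacobian in path space}

\subsection{The phase}
Write $\phi_\eps(t)=\phi(u_\eps(t))$. Let $\Phi_\eps(t)=e^{tL\Delta}\phi_\eps(0)$, with the homogeneous boundary condition. Since $\|\nabla\phi_\eps(0)\|_2^2\le2M_0L$, the spectral theorem gives
\begin{equation}\label{Phi}
\int_0^\infty\|\Phi_\eps\|_{H^2}^2\,dt\le C,\qquad\int_{\delta/L}^\infty\|\Phi_\eps\|_{H^3}^2\,dt+\frac1L\sup_{t\ge\delta/L}\|\nabla\Phi_\eps\|_\infty^2\le C_\delta .
\end{equation}
For $t_0>0$, moreover, $\Phi_\eps\to0$ in $H^3$, uniformly on $[t_0,\infty)$.

\begin{lemma}\label{lem:phase}
For every $T$, $\ \Theta_\eps^T=\int_0^T\|\phi_\eps-\Phi_\eps\|_{H^{7/4}}^2\,dt\to0$ in probability.
\end{lemma}

\begin{proof}
The difference $\phi_\eps-\Phi_\eps$ is bounded in probability in $L^2(0,T;H^2)$, by Proposition \ref{prop:ito} and \eqref{Phi}. So it suffices to treat each eigenmode separately. Let $-\Delta\psi=\lambda\psi$ with $\lambda>0$ and the homogeneous boundary condition. Put $c(t)=\int\nabla\psi\cdot j(u_\eps(t))=\int\nabla\psi\cdot\nabla\phi_\eps(t)$. We must show that $c(t)-e^{-\lambda Lt}c(0)\to0$ in $L^2(0,T)$, in probability.

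A variation $\dot u$ of $u$ changes $j$ by $\nabla(iu,\dot u)+2(i\dot u,\nabla u)$. We apply It\^o's formula as in Proposition \ref{prop:ito}, with $\dot u=Lf$ and $(iu,f)=\Delta\phi$. This gives
\[dc=(-\lambda Lc+Y+\beta_1)\,dt+\beta_2\,dB,\qquad Y=2\int_D(i\partial_tv_\eps,\nabla v_\eps)\cdot X_{B_t}.\]
Here $X_b=\det\nabla\Xi_b\,(\nabla\Xi_b)^{-1}(\nabla\psi\circ\Xi_b)$. The $\beta_i$ arise from the derivatives in $b$. Moving these onto the test field shows that $|\beta_i|\le C\|j\|_1$.

Stop the process when $\Lambda_\eps^t$ reaches $M$. Up to that time, $|\beta_i|\le C(1+\|f\|_2)$ by \eqref{b2}. By Young's inequality and the It\^o isometry, the $\beta_i$ contribute to Duhamel's formula a term of mean square $O(1/L)$ in $L^2(0,T)$.

We treat $Y$ pathwise, on the event where $\Lambda_\eps^T$ and $\|B\|_{C^{0,1/4}([0,T])}$ are at most $M$. Put $s=Lt$, and extend $v_\eps$ and $B$ as constants outside $[0,LT]$. For integers $0\le m\le LT+1$ let
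\[\delta_m=L^{-1}\int_{m-2}^{m+2}\!\int_D|\partial_sv_\eps|^2\,dx\,ds.\]
By \eqref{v}, $\sum\delta_m\le C$.

Let $y(s)$ be the contribution of $Y$ to Duhamel's formula. For $\xi\in L^2(0,LT)$ we have $\int y\xi\,ds=2\iint(i\partial_sv_\eps,\nabla v_\eps)\cdot\zeta X_B$, where $\zeta(s)=\int_s^{\infty}e^{-\lambda(s'-s)}\xi(s')\,ds'$. This function satisfies $\|\zeta\|_{H^1(\R)}\le C\|\xi\|_{L^2}$. A partition of unity in $s$ and Lemma \ref{lem:prod} give
\[\Bigl|\int y\xi\,ds\Bigr|\le C\sum_m\bigl(\sqrt{\delta_m}+\kappa(\eps)\bigr)\|\zeta\|_{H^1(m-1,m+1)}\le C\bigl(1+L\kappa(\eps)^2\bigr)^{1/2}\|\xi\|_{L^2}.\]
Hence $\int_0^Ty^2\,dt\le C(1/L+\kappa(\eps)^2)\to0$. Since $M$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The limit processes}\label{sec:limit}
For each rational disc $U$ whose closed double $\overline{2U}$ lies in $D$, fix $\zeta_U\in C_c^\infty(2U)$ with $0\le\zeta_U\le1$ and $\zeta_U=1$ on $U$. Let $\cT_0\subset\cT$ be a countable set that contains $1$ and the products of each $\zeta_U$ with $1,x_1,x_2,|x|^2$. We also require its nonnegative elements to be dense in the nonnegative continuous functions.

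Consider the following random objects:
\begin{itemize}
\item $B$, and $\Lambda_\eps^T$, $\Theta_\eps^T$ for integer $T$;
\item the measures $\mu_\eps(t)\,dt$ and $\nu_\eps=|f|^2dx\,dt$ on $[0,\infty)\times\oD$;
\item the martingales $M_\eps^\chi$ for $\chi\in\cT_0$;
\item the pairings of $J(u_\eps)$ with a countable dense set of space-time test functions.
\end{itemize}
Together they are tight in a Polish product space as $\eps\to0$. This follows from Proposition \ref{prop:ito}, Lemma \ref{lem:phase} and (J). For the martingales, we use Kolmogorov's criterion after stopping.

By Skorokhod's theorem, along a subsequence, copies of these objects converge almost surely. They are measurable functions of the Brownian path. So the copies are the objects associated with the solutions $u_n$ driven by the new Brownian motions $B_n$. We write $\mu_n,J_n,\phi_n,\Phi_n$ accordingly, and $\nu=\lim\nu_n$.

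We now fix a sample for which the convergence holds. Constants may depend on the sample and on $T$. Further subsequences, which may also depend on the sample, serve only to identify limits. By Lemma \ref{lem:phase} and the bound $\int_0^TL\mathbf 1_{\{\|f\|_2>L\}}\,dt\le C/L$,
\begin{equation}\label{small}
\cN(u_n)+\|\nabla\phi_n\|_2^2\to0\quad\text{in }L^1_{\rm loc}(0,\infty).
\end{equation}
We may therefore assume that $\cN(u_n(t))\to0$ for almost every $t$.

\begin{lemma}\label{lem:mono}
Put $\tilde\mu_n=\mu_n-|\nabla\Phi_n|^2/(2L_n)$. For nonnegative $\chi\in\cT_0$ there is a modulus of continuity $\varpi$ such that, for every $\delta>0$,
\[\la\tilde\mu_n(t)-\tilde\mu_n(s),\chi\ra\le\varpi(t-s)+o(1)\quad\text{uniformly for }\delta/L_n\le s\le t\le T .\]
\end{lemma}

\begin{proof}
We subtract from \eqref{ito} the identity
\[\frac d{dt}\frac1{2L}\int\chi|\nabla\Phi|^2=-\int\chi|\Delta\Phi|^2+\int\nabla^2\chi:\T[\nabla\Phi].\]
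Since $|f|\ge|\Delta\phi|$,
\[\int\chi(|f|^2-|\Delta\Phi|^2)\ge2\int\chi\,\Delta\Phi\,\Delta(\phi-\Phi)=-2\int\nabla(\chi\Delta\Phi)\cdot\nabla(\phi-\Phi).\]
The last term tends to zero in $L^1(\delta/L,T)$, by \eqref{Phi} and Lemma \ref{lem:phase}. By \eqref{b1} and \eqref{b2},
\[\Bigl|Q_\chi(u)-\int\nabla^2\chi:\T[\nabla\Phi]\Bigr|\le C(1+\|f\|_2)+C\|\nabla(\phi-\Phi)\|_2\|\nabla(\phi+\Phi)\|_2 .\]
The integral of this over $(s,t)$ is at most $C\sqrt{t-s}+o(1)$. The other drift terms are bounded, and the martingales converge uniformly.
\end{proof}

The limit of $\mu_n(t)\,dt$ has the form $\mu_t\,dt$. By Lemma \ref{lem:mono}, $\mu_t$ has essential one-sided limits at every time. We choose it right-continuous on $[0,\infty)$. Comparison with time averages to the left and to the right of $t$ shows that
\begin{equation}\label{sandwich}
\mu_t\le\mu'\le\mu_{t-}\quad\text{for every limit point $\mu'$ of }\mu_n(t_n),\text{ whenever }t_n\to t>0 .
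\end{equation}
By Proposition \ref{prop:quant} and right-continuity, every $\mu_t$ is a finite sum of atoms with masses in $\pi\mathbb N$. So $\mu_t(\oD)$ is a step function whose jumps are all downward. Equation \eqref{ito} with $\chi=1$ gives $\mu_0(\oD)\le M_0$.

Let $\tau_1<\dots<\tau_K$ be the jump times, so that $K\le M_0/\pi$. Since $\mu_t\le\mu_{t-}$, the path $\mu$ is continuous at all other times. As each atom has mass at least $\pi$, weak convergence of these measures implies Hausdorff convergence of their supports.

\begin{proposition}\label{prop:J}
The Jacobians $J_n$ converge in $C([0,T];\X)$ to a path $J$ with $|J_t|\le\mu_t$.
\end{proposition}

\begin{proof}
The $J_n$ converge as space-time distributions. In view of (J) and the Arzel\`a-Ascoli argument, it suffices to show that $J_n(t_n)-J_n(s_n)\to0$ whenever $s_n\le t_n$ have a common limit $t_0$. The inequality then follows from (J) and right-continuity.

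Suppose first that a finite set $A$ contains the atoms of every limit point of $\mu_n(r_n)$, for all $r_n\in[s_n,t_n]$. By (J), every limit point of $J_n(r_n)/\pi$ is an integer combination of Dirac masses on $A$. Let a test function $\zeta$ equal one at one point of $A$ and zero at the others. The continuous function $r\mapsto\la J_n(r),\zeta\ra$ stays within $o(1)$ of $\pi\Z$ on $[s_n,t_n]$, so its oscillation tends to zero. This gives $J_n(t_n)-J_n(s_n)\to0$. By \eqref{sandwich}, the argument applies to every $t_0>0$, with $A=\supp\mu_{t_0-}$.

For $t_0=0$ we may take $s_n=0$. Fix $\delta\in(0,1)$. By Chebyshev's inequality, there is $r_n\in[\delta/L_n,2\delta/L_n]$ at which
\[\|f\|_2^2\le CL_n/\delta,\qquad\|\nabla(\phi_n-\Phi_n)\|_2^2=o(L_n).\]
By \eqref{b3}, along a subsequence $\tilde\mu_n(r_n)$ converges to a measure carried by a finite set $A$. Let $r_n\le r_n'\to0$. By Lemma \ref{lem:mono} and \eqref{Phi}, every limit point of $\mu_n(r_n')$ is at most $C_\delta\,dx$ outside $A$. The previous paragraph therefore gives $J_n(t_n)-J_n(t_n')\to0$, where $t_n'=\min(t_n,r_n)$.

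On $[0,t_n']$ we use $\partial_tJ(v_n)=\curl(i\partial_tv_n,\nabla v_n)$. Rescale this interval to $[-\frac12,\frac12]$, and extend $v_n$ as a constant in time. Then $\iint|\partial_sv_n|^2\le C\delta L_n$ by \eqref{v}. Let $\zeta$ be smooth, and compactly supported in the Neumann case. Lemma \ref{lem:prod} gives
\[|\la J(v_n(t_n'))-J_n(0),\zeta\ra|\le C_\zeta\sqrt\delta+o(1).\]
Finally, $\la J_n(t_n'),\zeta\ra=\la J(v_n(t_n')),\zeta\circ\Xi_{B_n(t_n')}\ra$, and $\zeta\circ\Xi_{B_n(t_n')}\to\zeta$ in $C^1$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The limit equation}
We use the usual augmentation of the filtration generated by $(B,J,\mu)$. The increments of $B_n$ after time $t$ are independent of $(B_n,J_n,\mu_n)$ before time $t$. This property passes to the limit, so $B$ is a Brownian motion for this filtration. The $\tau_i$ are stopping times.

By \eqref{b1} and \eqref{small}, the bounded terms $L^{-1}\int Z:\T$ in \eqref{ito} tend to zero in $L^2(0,T)$. Thus the integrands of $M_n^\chi$ converge in $L^2(0,T)$, almost surely. When both the integrands and the Brownian motions converge in this way, the It\^o integrals converge in probability in $L^2(0,T)$ \cite[Lemma 2.1]{DGT}.

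For $\chi\in\cT$, Proposition \ref{prop:bounds} gives $|Q_\chi(u_n)|\le C(1+\cN+\|\nabla\phi_n\|_2^2)$. By \eqref{small}, along a subsequence $Q_\chi(u_n)$ converges weakly in $L^1_{\rm loc}(0,\infty)$ to a function $\bar Q_\chi$, which is bounded on $(0,T)$. Almost everywhere, $\bar Q_\chi$ lies between the lower and upper limits of $Q_\chi(u_n(t))$. In particular, it is given by \eqref{flux} at almost every time at which the hypotheses of that formula hold. We obtain, for all $0<s<t$,
\begin{multline}\label{limit}
\la\mu_t-\mu_s,\chi\ra=-\int_{(s,t]\times\oD}\chi\,d\nu+\int_s^t\Bigl[\bar Q_\chi+\bigl\la\mu_r,\tfrac12(F\cdot\nabla)^2\chi+q\chi\bigr\ra\Bigr]dr\\-\int_s^t\la\mu_r,F\cdot\nabla\chi\ra\,dB_r .
\end{multline}
Almost surely, this holds for all $\chi\in\cT_0$. It also holds for all $\chi\in\cT$ that vanish near $\supp F$, since no stochastic integral occurs for them. In particular, $\la\mu_t,\chi\ra$ is a semimartingale for $\chi\in\cT_0$.

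The choice $\chi=1$ shows that, between the jump times,
\begin{equation}\label{nu}
\nu=\nu_t\,dt,\qquad\nu_t(\oD)=\la\mu_t,q\ra\le C .
\end{equation}

\section{Motion of the stochastic vortices}

\subsection{The boundary}

\begin{lemma}\label{lem:bdry}
For $t_0\ge0$, every atom of $\mu_{t_0}$ on $\partial D$ is an atom of $J_{t_0}$. For $t_0>0$ there are no such atoms.
\end{lemma}

\begin{proof}
Near $a\in\partial D$, let $y_1$ be the arc length from $a$ and $y_2$ the distance to $\partial D$. Let $\zeta\ge0$ be a cut-off function of $|y|$ that equals one near $a$ and has small support, disjoint from $\supp F$.

Suppose that $\mu_{t_0}(\{a\})=\pi m>0$ and $J_{t_0}(\{a\})=0$. Take $\chi=\zeta|y|^2\in\cT$, with no other atom of $\mu_{t_0}$ in its support. Then $\chi(a)=0$ and $\nabla^2\chi(a)=2\Id$.

We claim that $\bar Q_\chi\le-\pi m$ almost everywhere on some interval $(t_0,t_0+h)$. Otherwise there is a diagonal sequence $u_{n_l}(t_l)$, with $t_l\downarrow t_0$, that satisfies the hypotheses of Proposition \ref{prop:quant} with limit $(\mu_{t_0},J_{t_0})$ and has $Q_\chi>-\pi m$. But \eqref{flux} gives the limit $-2\pi m$. The claim and \eqref{limit} imply $\la\mu_t,\chi\ra<0$ for $t$ slightly larger than $t_0$, which is impossible. This proves the first assertion, and with it the lemma in the Neumann case.

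In the Dirichlet case, suppose that $t_0>0$ and $J_{t_0}(\{a\})\ne0$. Take $\chi=\zeta y_2\ge0$, with no other atom of $\mu_{t_0-}$ in its support. On $\partial D$ we have $\nabla\chi=-\zeta\nn$ and $\T\nn\cdot\nn=\frac12(|\partial_\nn u|^2-\gamma^2)$. Hence, for every smooth $\xi$,
\[Q_\chi(u)\ge\int_D\nabla^2\chi:\T+\int_{\partial D}\zeta\bigl(\xi\,j\cdot\nn-\tfrac12\xi^2\bigr)-C .\]
Let $\xi$ vanish near $a$. We pass to the limit in \eqref{ito}, using \eqref{b1}, \eqref{b2}, \eqref{bdconv}, \eqref{small} and \eqref{nu}. For $t<t_0$ close to $t_0$, we get
\[0\ge\la\mu_{t_0-}-\mu_t,\chi\ra\ge\int_t^{t_0}\Bigl[\int_{\partial D}\zeta\bigl(\xi\,j_*[J_r]\cdot\nn-\tfrac12\xi^2\bigr)-C\Bigr]dr,\]
with $C$ independent of $\xi$. Divide by $t_0-t$, let $t\uparrow t_0$, and take the supremum over $\xi$. This gives $\int_{\partial D}\zeta\,|j_*[J_{t_0}]\cdot\nn|^2\le2C$. However, \eqref{K} shows that $|j_*[J_{t_0}]\cdot\nn|\ge c/|x-a|$ near $a$, a contradiction.
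\end{proof}

\subsection{Clusters}
Let $U$ be one of the discs from Section \ref{sec:limit}. A \emph{window} for $U$ is a bounded open time interval that contains no $\tau_i$, and on which $\supp\mu_t$ does not meet $\overline{2U}\setminus U$. The atoms $a_k$ in $U$, with masses $\pi m_k$ and degrees $d_k$, form the \emph{cluster}. The integers $m=\sum m_k$ and $d=\sum d_k$ are constant on a window, by continuity of $\mu$ and $J$.

The endpoints of a window need not be stopping times. This causes no difficulty, for two reasons. First, we apply It\^o's formula only to countably many smooth functions of the semimartingales $\la\mu_t,\chi\ra$, $\chi\in\cT_0$. It then holds almost surely for all pairs of times. Second, a continuous local martingale is constant on every interval on which its bracket is constant. So two It\^o integrals have the same increments on every interval on which their integrands agree.

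On a window, \eqref{limit} and \eqref{flux} with $\chi=\zeta_U$ give $\la\nu_t,\zeta_U\ra=\la\mu_t,q\zeta_U\ra$ for almost every $t$. Discs without atoms show that, in $D$, the measure $\nu_t$ is carried by $\supp\mu_t$. Discs with one atom then identify its weights. With \eqref{nu}, we obtain the exact balance
\begin{equation}\label{balance}
\nu_t=q\mu_t\quad\text{on }\oD,\text{ for almost every }t .
\end{equation}
For $p\in\{x_1,x_2,|x|^2\}$ and $\chi=\zeta_Up$, equation \eqref{limit} now reads, on a window,
\begin{multline}\label{moments}
d\sum m_kp(a_k)=\sum\Bigl[\tfrac12(d_k^2-m_k)\Delta p-2d_kH_k^\perp\cdot\nabla p+\tfrac12m_k(F\cdot\nabla)^2p\Bigr](a_k)\,dt\\-\sum m_k(F\cdot\nabla p)(a_k)\,dB .
\end{multline}

For a nonempty cluster define
\[\bar a=\frac1m\sum m_ka_k,\qquad I=\sum m_k|a_k-\bar a|^2,\qquad P=\sum d_k(a_k-\bar a).\]
We apply It\^o's formula to $I=\sum m_k|a_k|^2-m|\bar a|^2$. The terms that contain $F$ add up to $\partial_bI\,dB+\frac12\partial_b^2I\,dt$, where $\partial_b$ is the derivative obtained by moving all $a_k$ with $\Xi_b$. Since $I=\frac1{2m}\sum m_km_l|a_k-a_l|^2$, both derivatives are $O(I)$. Next,
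\begin{equation}\label{H}
H_k(a_k)=\sum_{l\ne k}d_l\frac{(a_k-a_l)^\perp}{|a_k-a_l|^2}+H(a_k).
\end{equation}
The sum runs over the cluster, and $H$ is bounded in $C^1(U)$, uniformly on the window. Symmetrizing in $k$ and $l$ gives
\[-4\sum d_k(a_k-\bar a)\cdot H_k(a_k)^\perp=2\Bigl(d^2-\sum d_k^2\Bigr)+O(|P|+I).\]
Altogether,
\[dI=\bigl[2(d^2-m)+O(|P|+I)\bigr]dt+\lambda_tI\,dB.\]
Here $\lambda_t=\partial_bI/I$, with $\lambda_t=0$ if $I=0$ or if $U$ contains no atom. This is a bounded progressive process, defined for all times in terms of $\mu_t|_U$. The process $\Gamma_t=\exp(-\int_0^t\lambda\,dB+\frac12\int_0^t\lambda^2\,dr)$ is positive and continuous on $[0,\infty)$. By It\^o's formula, $\Gamma I$ is absolutely continuous on every window, and
\begin{equation}\label{virial}
\frac d{dt}(\Gamma I)=\Gamma\bigl[2(d^2-m)+O(|P|+I)\bigr].
\end{equation}
Since $|P|\le C\sqrt I$ and $I\ge0$, we conclude that
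\begin{equation}\label{inout}
\begin{aligned}
&m\le d^2&&\text{if $I\to0$ at the left endpoint of a window},\\
&m\ge d^2&&\text{if $I\to0$ at the right endpoint}.
\end{aligned}
\end{equation}

Let $t_0>0$ be different from all $\tau_i$. By Lemma \ref{lem:bdry}, every atom of $\mu_{t_0}$ lies in $D$. It is thus the only atom in some disc $U$ that has a window containing $t_0$. Both parts of \eqref{inout} apply, so
\begin{equation}\label{md}
m_k=d_k^2\quad\text{for every atom of }\mu_{t_0}.
\end{equation}
If a cluster consists of a single atom throughout a window, then \eqref{moments} with $p=x_1,x_2$, together with \eqref{gradW}, is the It\^o form of \eqref{SDE} for that atom. It remains to exclude splitting and merging between the times $\tau_i$.

\begin{lemma}\label{lem:balanced}
Suppose that, on a window, the cluster consists of a fixed number $N\ge2$ of distinct continuous paths with constant degrees, and that $m=d^2$. Then $I$ does not tend to zero at either endpoint.
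\end{lemma}

\begin{proof}
Let $w=-\pi\sum_{k\ne l}d_kd_l\log|a_k-a_l|$, summed over the cluster. By \eqref{gradW} and \eqref{H}, $\nabla_{a_k}W=\nabla_{a_k}w+O(1)$. We need two inequalities:
\begin{equation}\label{alg}
|P|\le CI\,|\nabla w|,\qquad|w|\le C\log(2+|\nabla w|).
\end{equation}
For the first, write $z_k=a_k-\bar a$ as complex numbers. By \eqref{md}, $\sum d_k^2z_k=0$. Hence
\[\sum_kz_k^2\,\overline{\nabla_{a_k}w}=-\pi\sum_{k\ne l}d_kd_l(z_k+z_l)=-2\pi\sum_kd_k(d-d_k)z_k=-2\pi dP,\]
and $d\ne0$.

For the second, write $w=\pi\int_0^1\mathfrak n(r)\,dr/r+O(1)$. Here $\mathfrak n(r)$ is the sum of $d_kd_l$ over the ordered pairs with $0<|a_k-a_l|<r$, which is a bounded integer. Let $K_0>2$, and suppose that no distance $|a_k-a_l|$ lies in $[r,K_0r]$. Then $|a_k-a_l|<r$ is an equivalence relation. Let $a_k'$ be a fixed point in the class of $a_k$. We have
\[\sum_k(a_k-a_k')\cdot\nabla_{a_k}w=-\pi\,\mathfrak n(r)+O(1/K_0).\]
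For a large fixed $K_0$, it follows that $\mathfrak n(r)=0$ whenever $r|\nabla w|\le c$. The excluded radii have $dr/r$-measure at most $C\log K_0$. This proves \eqref{alg}.

Each path solves \eqref{SDE}. The first two derivatives of $\log|\Xi_ba_k-\Xi_ba_l|$ in $b$ are bounded, uniformly in the positions. So It\^o's formula gives
\[dw\le(-c|\nabla w|^2+C)\,dt+\lambda'_t\,dB.\]
Here $\lambda'_t=\partial_bw$ is a bounded function of $J_t|_U$, defined for all times. Its stochastic integral is continuous on $[0,\infty)$, and hence bounded on the window.

Fix $t_1$ in the window, and put $G(t)=|\int_{t_1}^t|\nabla w|^2\,dr|$. Then $G\le C(1+|w|)\le C\log(2+|\nabla w|)$ on the window. Therefore
\[|\nabla w|\le2+\frac{|\nabla w|^2}{2+|\nabla w|}\le2+e^{-G/C}|G'| .\]
The right-hand side is integrable over the whole window, because $G$ is monotone on each side of $t_1$. By \eqref{virial} and \eqref{alg}, $|(\Gamma I)'|\le C(1+|\nabla w|)\,\Gamma I$. Thus $\log(\Gamma I)$ is bounded on the window.
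\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:law}]
The convergence statements are Proposition \ref{prop:J} and \eqref{sandwich}. We claim that every atom of $\mu_{t_0}$, for $t_0>0$ different from all $\tau_i$, remains a single atom for $t$ near $t_0$. We argue by induction on its mass $\pi m$.

Isolate the atom by a disc with a window containing $t_0$. Then $I(t_0)=0$, and $m=d^2$ by \eqref{md}. Suppose that $I$ does not vanish identically on the window. Then $\{I>0\}$ has a component with $I\to0$ at one of its endpoints. On this component the cluster has at least two atoms, and each has mass less than $\pi m$. This is impossible for $m=1$. For $m>1$, the induction hypothesis shows that the number of atoms is constant on the component, and that they form continuous paths with constant degrees. This contradicts Lemma \ref{lem:balanced}, and the claim follows.

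So on each interval $(\tau_i,\tau_{i+1})$ the atoms form finitely many disjoint continuous paths in $D$, with constant degrees. They satisfy \eqref{md} and, as noted after that formula, \eqref{SDE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
As $t$ tends to $\tau_i$ from one side, $\supp\mu_t$ converges to a finite set. Hence the continuous vortex paths have limits. The statement on the sums of degrees follows from the continuity of $J$. The inequalities in (i) are \eqref{inout} and \eqref{md}, and they are strict by Lemma \ref{lem:balanced}. Part (ii) is Lemma \ref{lem:bdry}. Part (iii) follows from \eqref{balance} and from the jumps in \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Consider any limit provided by Theorem \ref{thm:law}. By Theorem \ref{thm:branch}(i), exactly one vortex leaves an interior point with $d=\pm1$, and none leaves a point with $d=0$. By part (ii), none leaves the boundary.

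So on $[0,\tau_1)$ the vortices are the solution of \eqref{SDE} with the prescribed initial values. This solution is unique and strong, because the coefficients are locally Lipschitz. If $\tau_1<\infty$, the energy $\mu_t(\oD)$ drops at $\tau_1$. This forces a collision or an arrival at $\partial D$, since otherwise all vortices would continue unchanged. Thus $\tau_1$ is the first time in our construction, and the limiting positions exist. By continuity, $J_{\tau_1}$ is the merged configuration. We repeat the argument at $\tau_1,\tau_2,\dots$, up to $\theta^*$.

It follows that the stopped path $J(\cdot\wedge\theta^*)$ is a fixed measurable function $\mathcal J(B)$, namely the process in the statement. All $B_n$ have the same law and converge almost surely. By Lusin's theorem, $\mathcal J(B_n)\to\mathcal J(B)$ and $\theta^*(B_n)\to\theta^*(B)$ in probability. Hence
\[J_n(\cdot\wedge\theta^*(B_n))-\mathcal J(B_n)\to0\quad\text{in }C([0,T];\X),\text{ in probability}.\]
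The law of this difference is the same on the original probability space. Every sequence $\eps_n\to0$ has such a subsequence, so the whole family converges.

Finally, suppose that $N$ simple vortices merge into one of degree $d$ with $|d|\ge2$. Then $N>d^2$ by Theorem \ref{thm:branch}(i). Hence $(N-|d|)/2\ge2$ of them have one sign, and at least four have the other. Before $\theta^*$, the number of vortices of each sign does not increase. This proves the last assertion.
\end{proof}

\begin{remark}\label{rem:nonunique}
Theorem \ref{thm:conv} does not extend to vortices of degree two. Let $D$ be the unit disc, $g=e^{2i\vartheta}$ and $F=\psi(|x|)x^\perp$. Data of the form $U_\eps(|x|)e^{2i\vartheta}$ satisfying \eqref{H0} keep this form. So $J_t$ is atomic and rotation invariant, which means that $J_t=2\pi\delta_0$ for all $t$.

Now take two vortices of degree one at $\pm(r_0,0)$. By \eqref{SDE} and \eqref{W}, they remain opposite, and their distance $r$ from the origin solves $\dot r=1/r-4r^3/(1-r^4)$. For $t>0$, $r(t)$ stays bounded below as $r_0\to0$. Let $r_0\to0$ sufficiently slowly with $\eps$, and apply Theorem \ref{thm:conv}. We obtain data that satisfy \eqref{H0} and have the same limit $J_0=2\pi\delta_0$, but whose vortex splits immediately.
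\end{remark}

\begin{thebibliography}{99}
\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg-Landau Vortices}, Birkh\"auser, 1994.
\bibitem{BOS1} F. Bethuel, G. Orlandi, D. Smets, Collisions and phase-vortex interactions in dissipative Ginzburg-Landau dynamics, \emph{Duke Math. J.} 130 (2005).
\bibitem{BOS2} F. Bethuel, G. Orlandi, D. Smets, Quantization and motion law for Ginzburg-Landau vortices, \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{BOS3} F. Bethuel, G. Orlandi, D. Smets, Dynamics of multiple degree Ginzburg-Landau vortices, \emph{Comm. Math. Phys.} 272 (2007).
\bibitem{BMR} H. Brezis, F. Merle, T. Rivi\`ere, Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Arch. Ration. Mech. Anal.} 126 (1994).
\bibitem{Ch} O. Chugreeva, Motion of the Ginzburg-Landau vortices for the mixed flow with convective forcing, arXiv:1509.03445.
\bibitem{CM} O. Chugreeva, C. Melcher, Vortices in a stochastic parabolic Ginzburg-Landau equation, arXiv:1601.01926.
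\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Physica D} 240 (2011).
\bibitem{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991).
\bibitem{JS1} R. L. Jerrard, H. M. Soner, Dynamics of Ginzburg-Landau vortices, \emph{Arch. Ration. Mech. Anal.} 142 (1998).
\bibitem{JS2} R. L. Jerrard, H. M. Soner, The Jacobian and the Ginzburg-Landau energy, \emph{Calc. Var. Partial Differential Equations} 14 (2002).
\bibitem{KS} M. Kurzke, D. Spirn, Vortex liquids and the Ginzburg-Landau equation, arXiv:1105.4781.
\bibitem{Lin} F.-H. Lin, Some dynamical properties of Ginzburg-Landau vortices, \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{RW} M. R\"oger, H. Weber, Tightness for a stochastic Allen-Cahn equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).
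\bibitem{SS1} E. Sandier, S. Serfaty, A product-estimate for Ginzburg-Landau and corollaries, \emph{J. Funct. Anal.} 211 (2004).
\bibitem{SS2} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg-Landau, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{Se} S. Serfaty, Vortex collisions and energy-dissipation rates in the Ginzburg-Landau heat flow, Parts I and II, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.
\end{thebibliography}

\end{document}
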